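\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}

\title[Large deviations for discrete $\beta$-ensembles: a short proof]{A short proof of the large deviation principle for the rightmost particle of discrete $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Dimitrov determined the lower and upper large deviations of the rightmost particle of a discrete $\beta$-ensemble. We give a short proof of their theorem. The upper tail is obtained by packing the top $k$ particles against the next one and averaging the resulting inequalities over $k$. No quantitative concentration estimate and no separate proof of exponential tightness are needed. The argument also weakens the hypotheses: the positivity assumption on the rate function is dropped, and the potentials need only converge at rate $o(1/\log N)$.
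\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{Discrete $\beta$-ensembles}
The eigenvalues of the classical Gaussian matrix ensembles have a joint density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_i e^{-NV(x_i)}$. Borodin, Gorin and Guionnet \cite{BGG17} introduced a lattice version of this law, which arises from random tilings and from Jack polynomials. For $\theta=\beta/2>0$, its state space $\W_N$ consists of the \emph{configurations} $\ell=(\ell_1,\dots,\ell_N)$ with
\[
\ell_i=\lambda_i+(N-i)\theta,\qquad \lambda_1\ge\dots\ge\lambda_N\ge0,\qquad\lambda_i\in\Z.
\]
The \emph{discrete $\beta$-ensemble} with potential $V_N:[0,\infty)\to\mathbb R$ is the probability measure
\begin{equation}\label{law}
\P_N(\ell)\propto\prod_{1\le i<j\le N}Q_\theta(\ell_i-\ell_j)\prod_{i=1}^Ne^{-NV_N(\ell_i/N)},\qquad
Q_\theta(x)=\frac{\Gamma(x+1)\Gamma(x+\theta)}{\Gamma(x)\Gamma(x+1-\theta)}.
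\end{equation}
Each particle $\ell_i$ is tied to its own lattice $\Z+(N-i)\theta$. In general the particles therefore cannot be relabeled, and the symmetry arguments used for continuous ensembles are not available.

For $\theta=1$, the large deviations of $\ell_1$ go back to Johansson \cite{Joh00} and F\'eral \cite{Fer08}; see \cite[Section 7.4]{DD} for a correction to their upper tail rate function. The case of general $\theta$ is the main theorem of Das and Dimitrov \cite[Theorem 1.7]{DD}. Their proof has three substantial ingredients. The first is a quantitative concentration inequality for the empirical measure, obtained by Fourier analysis \cite[Section 2]{DD}. The second is an exponential tightness theorem for $\ell_1$ \cite[Section 3]{DD}. The third is a transport map that removes the rightmost particle and shifts all other outliers by $\theta$ \cite[Section 5.2]{DD}.

Since then, Dimitrov and Zhang \cite{DZ} have proved a large deviation principle (LDP) for the empirical measure under weak hypotheses. Borot, Gorin and Guionnet \cite[Theorem 4.31]{BGG26} have obtained exponential bounds on the probability of outliers in ensembles with several groups of particles. For continuous ensembles, see \cite{BDG,WZ}. As far as we know, \cite{DD} contains the only proof of the exact upper tail rate for general $\theta$.

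Here we prove the theorem of Das and Dimitrov without any of the three ingredients above. Apart from textbook analysis, we quote only the basic facts about equilibrium measures that are needed to state it (Lemma \ref{eq}).

\subsection{Main results}

\subsubsection{Assumptions and equilibrium measures}

\begin{definition}[Assumptions]\label{ass}
Let $\theta>0$ and let the functions $V_N$ be continuous. We consider two conditions.
\begin{itemize}
\item[(A1)] There is $\xi>0$ such that $V_N(x)\ge(1+\xi)\theta\log(1+x^2)$ for all $x\geq 0$ and all $N$, and $V_N$ converges to a function $V$ uniformly on compact sets.
\item[(A2)] For each $a>0$, the function $V$ is H\"older continuous on $[0,a]$ and $\sup_{[0,a]}|V_N-V|=o(1/\log N)$.
\end{itemize}
\end{definition}

Condition (A1) is in force throughout. It implies that $V$ is continuous and obeys the same lower bound as $V_N$, and that \eqref{law} can be normalized for large $N$ (see Lemma \ref{weights}).

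\begin{remark}\label{compare}
The hypotheses of \cite[Definition 1.1]{DD} imply both conditions. In addition to (A1), they give $\sup_{[0,a]}|V_N-V|=o(N^{-3/4})$ and make $V$ differentiable with $|V'(x)|\le C_a(1+|\log x|)$ on $(0,a]$. Then $V'\in L^2(0,a)$, so $V$ is $\frac12$-H\"older on $[0,a]$ by the Cauchy--Schwarz inequality.
\end{remark}

For $t\in[\theta,\infty]$, let $\A_t$ be the set of probability densities on $[0,t]$ that are bounded by $1/\theta$. Define
\[
I(\phi)=\iint\Big(\frac{V(x)+V(y)}2-\theta\log|x-y|\Big)\phi(x)\phi(y)\,dx\,dy,\qquad F_t=\inf_{\phi\in\A_t}I(\phi).
\]
Since $|x-y|^2\le(1+x^2)(1+y^2)$, the expression in brackets is at least $\frac{\xi}{1+\xi}\cdot\frac{V(x)+V(y)}2\ge0$.

\begin{lemma}[{\cite[Theorem 2.1]{DS}}]\label{eq}
For each $t\in[\theta,\infty]$, the infimum $F_t$ is finite and is attained at a unique $\phi_t\in\A_t$. The support of $\phi_t$ is compact.
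\end{lemma}

\subsubsection{Large deviation principle}
Let $b\geq\theta$ be the right endpoint of the support of $\phi_\infty$, and set
\[
G(x)=V(x)-2\theta\int\log|x-y|\,\phi_\infty(y)\,dy,\qquad
J(t)=\begin{cases}0&\text{if }t<b,\\ \inf_{y\ge t}G(y)-G(b)&\text{if }t\ge b.\end{cases}
\]
The function $G$ is continuous, because $\phi_\infty$ is bounded with compact support and $\log|\cdot|$ is locally integrable.

\begin{theorem}\label{main}
Assume \emph{(A1)} and let $t\in[\theta,\infty)$.
\begin{itemize}
\item[(a)] We have
\[
\lim_{N\to\infty}\frac1{N^2}\log\P_N(\ell_1\le tN)=F_\infty-F_t .
\]
Moreover, $F_t>F_\infty$ if $t<b$, and $F_t=F_\infty$ if $t\ge b$.
\item[(b)] If \emph{(A2)} also holds, then
\[
\lim_{N\to\infty}\frac1N\log\P_N(\ell_1\ge tN)=-J(t).
\]
\end{itemize}
\end{theorem}

\begin{remark}
By Remark \ref{compare}, Theorem \ref{main} contains \cite[Theorem 1.7]{DD}. That theorem further assumes in part (b) that $J>0$ on $(b,\infty)$, which we do not need. The law of large numbers \cite[Theorem 1.4]{DD} is recovered in Remark \ref{lln}. In Section \ref{S5} we show that the rate $o(1/\log N)$ in (A2) cannot be relaxed to $O(1/\log N)$.
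\end{remark}

\subsubsection{Ideas behind the proof}
We write $\P_N(\ell)$ as roughly $e^{-N(g_1+\dots+g_N)}$ times a constant, where $g_i$ is the energy needed to insert the $i$-th particle to the right of $\ell_{i+1},\dots,\ell_N$. Near and beyond the edge $b$ one has $g_i\approx G(\ell_i/N)$. To bound the upper tail one would like to move the first particle back to $b$, but other outliers may block it.

One move is never blocked: pack the top $k$ particles as tightly as possible against the $(k+1)$-th. Each packed particle then has energy at most about $g_{k+1}$. Hence, outside an event of probability about $e^{-NL}$,
\begin{equation}\label{idea}
\sum_{i=1}^k(g_i-g_{k+1})\lesssim L\qquad\text{for all }k\le K,
\end{equation}
where $K$ is the number of particles beyond $b$. Give the $k$-th inequality the weight $\frac1{k(k+1)}$ for $k<K$, and give the last one the weight $\frac1K$. The weights add up to $1$, and the left sides telescope to $g_1-g_{K+1}\approx G(\ell_1/N)-G(b)$. This is the upper bound with the correct rate. An error $\e$ per particle accumulates only to about $\e\log K$, which explains (A2). Starting the same sum at a later index disposes of particles that are very far out.

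To our knowledge, the combination of packing and averaging over $k$ is new. The method of comparing a configuration with a rearranged one is that of \cite{DD}, and groups of outliers are also relocated in the proof of \cite[Lemma 4.35]{BGG26}. The left side of \eqref{idea} equals $\sum_{j\le k}j(g_j-g_{j+1})$, a sum of the normalized spacings familiar from R\'enyi's work on order statistics \cite{Ren}. The one-particle move in our lower bound for part (b), and the rounding of quantiles in Section \ref{S3}, follow \cite[Sections 5.3 and 2.4]{DD}. Part (a) follows the usual scheme of energy convergence, as in \cite{BAG} and \cite[Proposition 3.5]{Ser}. We carry it out for quantile functions, where it reduces to Helly's theorem and Fatou's lemma.

\subsection{Outline and notation}
Section \ref{S2} introduces the energies $g_i$ and computes their limits. Parts (a) and (b) of Theorem \ref{main} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains a counterexample and plays no role in the proof.

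We always take $N$ large and write $x_i=\ell_i/N$, so that
\begin{equation}\label{gap}
x_i-x_j\ge\theta(j-i)/N\qquad\text{for }i<j.
\end{equation}
The letter $C$ denotes constants that do not depend on $N$, on the configuration or on particle indices. A \emph{sequence of configurations} is a choice of $\ell\in\W_N$ for each $N$ in an infinite set. Limits are taken along that set, and the dependence on $N$ is suppressed.

\section{Energies and profiles}\label{S2}
In Section \ref{S2.1} we factor the weight of a configuration into one term per particle. In Section \ref{S2.2} we find the limit of each term.

\subsection{Insertion energies}\label{S2.1}
Put $U_N(x)=V_N(x)-N^{-1}\log(1+x^2)$; the small correction will make our sums converge. Define
\[
w_i=e^{-NV_N(x_i)}\prod_{j>i}\frac{Q_\theta(\ell_i-\ell_j)}{N^{2\theta}},\qquad
g_i=U_N(x_i)-\frac{2\theta}N\sum_{j>i}\log(x_i-x_j).
\]
Then $\P_N(\ell)=w_1\cdots w_N/Z_N$, where $Z_N=\sum_\ell w_1\cdots w_N$. Note that \emph{$w_i$ and $g_i$ depend only on $\ell_i,\dots,\ell_N$}.

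\begin{lemma}\label{weights}
Let $c=\theta\xi/2$. For every configuration and every $i$,
\begin{equation}\label{coercive}
g_i\ge c\log(1+x_i^2)\ge 0
\end{equation}
and
\begin{equation}\label{sandwich}
N^{-C}\le(1+x_i^2)\,e^{Ng_i}\,w_i\le N^C.
\end{equation}
For $1\le k\le N$, $S\in\mathbb R$ and fixed $\ell_{k+1},\dots,\ell_N$,
\begin{equation}\label{sum}
\sum_{\ell_1,\dots,\ell_k}w_1\cdots w_k\cdot\mathbf 1\{g_1+\dots+g_k\ge S\}\le N^{Ck}e^{-NS}.
\end{equation}
\end{lemma}

\begin{proof}
For $j>i$ we have $2\log(x_i-x_j)\le\log(1+x_i^2)$. So (A1) gives $g_i\ge(\theta\xi-1/N)\log(1+x_i^2)$, which implies \eqref{coercive}.

By Stirling's formula, $Q_\theta(x)=x^{2\theta}(1+O(1/x))$ as $x\to\infty$. As $Q_\theta$ is positive and continuous on $[\theta,\infty)$, we get $|\log(x^{-2\theta}Q_\theta(x))|\le C/x$ for all $x\geq\theta$. The middle term of \eqref{sandwich} equals $\prod_{j>i}(\ell_i-\ell_j)^{-2\theta}Q_\theta(\ell_i-\ell_j)$. By \eqref{gap}, its logarithm has absolute value at most $C\sum_{j>i}(j-i)^{-1}\le C\log N$.

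Finally, by \eqref{sandwich} each summand in \eqref{sum} is at most $N^{Ck}e^{-NS}\prod_{i\le k}(1+x_i^2)^{-1}$. The possible values of $x_i$ are nonnegative and $1/N$ apart, so the sum of $(1+x_i^2)^{-1}$ over them is at most $1+\pi N/2$. This proves \eqref{sum}.
\end{proof}

\subsection{Profiles}\label{S2.2}
We encode a configuration by the step function $X_\ell(s)=x_{\lceil sN\rceil}$, $s\in(0,1)$. A \emph{profile} is a function $X:(0,1)\to[0,\infty)$ with
\[
X(s)-X(u)\ge\theta(u-s)\qquad\text{for }s<u .
\]
The image of Lebesgue measure under a profile has a density $\phi\in\A_\infty$, since the preimage of an interval of length $h$ has diameter at most $h/\theta$. Conversely, each $\phi\in\A_\infty$ comes from a profile, unique up to a null set, namely its decreasing quantile function. The right endpoint of the support of $\phi$ is $X(0+)$. We write $X_\infty$ for the profile of $\phi_\infty$.

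For a profile $X$, $s\in[0,1)$ and $x\ge X(s+)$, put
\[
\Phi_X(s,x)=V(x)-2\theta\int_s^1\log(x-X(u))\,du .
\]
Then $\Phi_{X_\infty}(0,x)=G(x)$ for $x\ge b$. Also, if $X$ is the profile of $\phi$, then
\begin{equation}\label{energy}
\int_0^1\Phi_X(s,X(s))\,ds=I(\phi).
\end{equation}
Indeed, if $\int V\phi<\infty$, then $\log|x-y|$ is integrable against $\phi(x)\phi(y)$ and \eqref{energy} is Fubini's theorem. Otherwise both sides are infinite, because $\Phi_X(s,x)\ge\frac\xi{1+\xi}V(x)$ and $I(\phi)\ge\frac{\xi}{1+\xi}\int V\phi$.

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] For each $a>0$ there is $C_a$ such that $g_i\le C_a$ whenever $x_i\le a$.
\item[(ii)] Take a sequence of configurations such that $X_\ell$ converges a.e.\ to a profile $X$. If $i=i_N$ satisfies $i/N\to s\in[0,1)$ and $x_i\to x<\infty$, then $g_i\to\Phi_X(s,x)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
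\[
g_i=U_N(x_i)-2\theta\int_0^1f_N(u)\,du,\qquad f_N(u)=\mathbf 1\{u>i/N\}\log(x_i-X_\ell(u)).
\]
If $x_i\le a$ and $u>i/N$, then $\theta(u-i/N)\le x_i-X_\ell(u)\le a$ by \eqref{gap}. So the norm of $f_N$ in $L^2(0,1)$ is bounded in terms of $a$ and $\theta$. Since $U_N\to V$ uniformly on $[0,a]$, this gives (i). In the setting of (ii), the functions $f_N$ converge a.e.\ to $\mathbf 1\{u>s\}\log(x-X(u))$. Being bounded in $L^2$, they are uniformly integrable, so their integrals converge too.
\end{proof}

\section{Lower tail LDP}\label{S3}
This section rests on the following statement about the mean energy
\[
H=H(\ell)=\frac1N\sum_{i=1}^Ng_i=\int_0^1g_{\lceil sN\rceil}\,ds\ \ge 0.
\]
We deduce Theorem \ref{main}(a) from it in Section \ref{S3.1} and prove it in Section \ref{S3.2}.

\begin{proposition}\label{gamma}
Let $t\in[\theta,\infty]$.
\begin{itemize}
\item[(i)] Take a sequence of configurations with $x_1\le t$ and $\limsup H\le h<\infty$. Along a subsequence, $X_\ell$ converges pointwise to the profile of some $\phi\in\A_t$ with $I(\phi)\le h$.
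\item[(ii)] One can choose $\ell\in\W_N$ for each $N$ so that $x_1\le t$, $\sup_Nx_1<\infty$ and $H\to F_t$.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{main}(a)}\label{S3.1}
For $t\in[\theta,\infty]$, let $Z_N(t)$ be the sum of $w_1\cdots w_N$ over the configurations with $x_1\le t$. If $h<F_t$, then Proposition \ref{gamma}(i) shows that for large $N$ all of them have $H\ge h$. By \eqref{sum} with $k=N$, we get $Z_N(t)\le N^{CN}e^{-N^2h}$. On the other hand, the single configuration of Proposition \ref{gamma}(ii) gives $Z_N(t)\ge N^{-CN}e^{-N^2(F_t+o(1))}$, by \eqref{sandwich}. Therefore
\begin{equation}\label{free}
N^{-2}\log Z_N(t)\to-F_t .
\end{equation}
Since $\P_N(x_1\le t)=Z_N(t)/Z_N(\infty)$, the limit in part (a) follows. If $t\ge b$, then $\phi_\infty\in\A_t$, so $F_t=F_\infty$. If $t<b$, then $\phi_t\ne\phi_\infty$, so $F_t>F_\infty$ by uniqueness. \qed

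\medskip
We record the only information about the bulk that the upper tail requires. Call a configuration \emph{typical} if it belongs to
\[
\T_N=\{\ell\in\W_N: H(\ell)\le-N^{-2}\log Z_N+N^{-1/2}\}.
\]

\begin{lemma}\label{typical}
We have $\P_N(\T_N^c)\le N^{CN}e^{-N^{3/2}}$. Every sequence of typical configurations has a subsequence along which $X_\ell\to X_\infty$ a.e.
\end{lemma}

\begin{proof}
The bound is \eqref{sum} with $k=N$. For typical configurations, $\limsup H\le F_\infty$ by \eqref{free}. Now apply Proposition \ref{gamma}(i) with $t=\infty$ and use the uniqueness of $\phi_\infty$.
\end{proof}

\begin{remark}\label{lln}
For bounded continuous $f$, Lemma \ref{typical} shows that $\frac1N\sum_if(x_i)=\int_0^1f(X_\ell(s))\,ds$ converges to $\int f\phi_\infty$ uniformly on $\T_N$, and hence in probability.
\end{remark}

\subsection{Proof of Proposition \ref{gamma}}\label{S3.2}
(i) By Helly's selection theorem, along a subsequence the monotone functions $X_\ell$ converge pointwise to some $X:(0,1)\to[0,\infty]$. By \eqref{coercive} we have $H\ge cs\log(1+X_\ell(s)^2)$ for each $s$, so $X$ is finite. By \eqref{gap} it is a profile, and its density $\phi$ lies in $\A_t$ because $X\le t$. Lemma \ref{limit}(ii) gives $g_{\lceil sN\rceil}\to\Phi_X(s,X(s))$ for every $s$. As $g_i\ge0$, Fatou's lemma and \eqref{energy} yield $I(\phi)\le h$.

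(ii) Let $X$ be the profile of $\phi_t$, with $X(1):=X(1-)$. The function $X(s)-\theta(1-s)$ is nonincreasing and nonnegative, so
\[
\lambda_i=\lfloor NX(i/N)-(N-i)\theta\rfloor
\]
defines a configuration. It satisfies $0\le X(i/N)-x_i<1/N$. In particular $x_1\le X(0+)$, which is finite and at most $t$. Also $X_\ell(s)\to X(s)$ at each continuity point $s$ of $X$. By Lemma \ref{limit}, the functions $s\mapsto g_{\lceil sN\rceil}$ are uniformly bounded and converge a.e.\ to $\Phi_X(s,X(s))$. Hence $H\to I(\phi_t)=F_t$ by \eqref{energy}. \qed

\section{Upper tail LDP}\label{S4}
We now assume (A2) as well. We state four lemmas, derive Theorem \ref{main}(b) from them in Section \ref{S4.1}, and prove them in Section \ref{S4.2}. The first two describe the edge of the equilibrium measure.

\begin{lemma}\label{EL}
We have $G(y)\ge G(b)$ for all $y\ge b$. In particular, $J\ge0$ and $J=0$ on $[\theta,b]$.
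\end{lemma}

\begin{lemma}\label{edge}
Take a sequence of configurations with $X_\ell\to X_\infty$ a.e., and let $K=\#\{i:x_i>b\}$. Then $K/N\to0$ and $g_{K+1}\to G(b)$. If in addition $x_1\to x<\infty$, then $x\ge b$ and $g_1\to G(x)$.
\end{lemma}

The other two are the packing and averaging steps.

\begin{lemma}\label{pack}
Fix $R>0$. There exist $A>0$, $\alpha\in(0,1)$ and $\rho_N\ge0$ with $\rho_N\log N\to0$ such that the following holds with $\e_k=A(k/N)^\alpha+\rho_N$. For all $L>0$ and $1\le k<N$, the event
\[
E_k=\Big\{x_{k+1}\le R\ \text{ and }\ \sum_{i=1}^k(g_i-g_{k+1})>L+k\e_k\Big\}
\]
has probability at most $e^{-NL}$.
\end{lemma}

\begin{lemma}\label{avg}
Let $1\le m\le K$, $L\geq 0$ and $\e_k\ge0$. Suppose that real numbers $g_1,\dots,g_{K+1}$ satisfy $\sum_{i=1}^k(g_i-g_{k+1})\le L+k\e_k$ for $m\le k\le K$. Then
\[
\frac{g_1+\dots+g_m}m\le g_{K+1}+L+\e_K+\sum_{k=1}^K\frac{\e_k}k .
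\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}(b)}\label{S4.1}
We prove matching upper and lower bounds.

\medskip
\noindent\textbf{Step 1. Upper bound.}
We show that $\limsup N^{-1}\log\P_N(x_1\ge t)\le-J(t)$. We may assume that $J(t)>0$, so that $t>b$. Fix $L\in(0,J(t))$ and choose $R>b$ with $c\log(1+R^2)\ge G(t)$. Let $E_k$ be the events of Lemma \ref{pack}. We claim that for all large $N$,
\begin{equation}\label{cover}
\T_N\cap\{x_1\ge t\}\subseteq E_1\cup\dots\cup E_{N-1}.
\end{equation}
Granting this, $\P_N(x_1\ge t)\le Ne^{-NL}+N^{CN}e^{-N^{3/2}}$, and letting $L\uparrow J(t)$ finishes the step.

If the claim fails, there is a sequence of typical configurations with $x_1\ge t$ that lie in none of the $E_k$. By Lemma \ref{typical} we may assume that $X_\ell\to X_\infty$ a.e. Let
\[
K=\#\{i:x_i>b\},\qquad m=\max\big(1,\#\{i:x_i>R\}\big).
\]
Then $1\le m\le K$, and $K=o(N)$ by Lemma \ref{edge}. For $m\le k\le K$ we have $x_{k+1}\le R$ and $\ell\notin E_k$, so Lemma \ref{avg} applies. Its error term satisfies
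\[
\e_K+\sum_{k=1}^K\frac{\e_k}k\le C(K/N)^\alpha+\rho_N(2+\log N)\to0 .
\]
Since $g_{K+1}\to G(b)$, we conclude that
\begin{equation}\label{contra}
\limsup\frac{g_1+\dots+g_m}m\le G(b)+L<\inf_{y\ge t}G(y).
\end{equation}
If $x_1>R$ infinitely often, then for those $N$ each of $g_1,\dots,g_m$ is at least $c\log(1+R^2)\ge G(t)$ by \eqref{coercive}. Otherwise $m=1$ eventually, and $x_1\to x\in[t,R]$ along a subsequence, so $g_1\to G(x)$ by Lemma \ref{edge}. Both cases contradict \eqref{contra}, which proves \eqref{cover}.

\medskip
\noindent\textbf{Step 2. Lower bound.}
We show that $\liminf N^{-1}\log\P_N(x_1\ge t)\ge-J(t)$. The probability is monotone in $t$ and $J=0$ on $[\theta,b]$, so we may assume that $t\ge b$. Fix $y\ge t$ and $\delta>0$, and put $D=G(y)-G(b)+\delta>0$. Given a typical $\ell$ with $x_1<t$, form $\ell'\in\W_N$ by raising $\ell_1$ to the first point of its lattice that is at least $yN$. For large $N$ and all such $\ell$,
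\begin{equation}\label{raise}
g_1(\ell')-g_1(\ell)\le D.
\end{equation}
Indeed, any sequence of counterexamples has a subsequence along which $X_\ell\to X_\infty$ a.e.\ and $x_1\to x\le t$. Then also $X_{\ell'}\to X_\infty$ a.e. Lemmas \ref{edge} and \ref{EL} give $g_1(\ell')\to G(y)$ and $g_1(\ell)\to G(x)\ge G(b)$, a contradiction.

Only $w_1$ changes from $\ell$ to $\ell'$, so \eqref{sandwich} and \eqref{raise} give $\P_N(\ell)\le N^Ce^{ND}\P_N(\ell')$. Each $\ell'$ lies in $\{x_1\ge t\}$ and has at most $tN+1$ preimages. Hence
\[
\P_N(\T_N)\le\big(1+(tN+1)N^Ce^{ND}\big)\,\P_N(x_1\ge t).
\]
As $\P_N(\T_N)\to1$, we get $\liminf N^{-1}\log\P_N(x_1\ge t)\ge-D$. It remains to let $\delta\downarrow0$ and optimize over $y\ge t$. \qed

\subsection{Proofs of Lemmas \ref{EL}--\ref{avg}}\label{S4.2}

\begin{proof}[Proof of Lemma \ref{EL}]
This is the usual first variation. Let $y>b$ and $\delta>0$. Let $\nu$ be the restriction of $\phi_\infty$ to $[b-\delta,b]$, normalized to have mass one, and let $\nu'$ be the uniform density on $[y,y+\delta]$. For small $s>0$ we have $\phi_\infty+s(\nu'-\nu)\in\A_\infty$, and
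\[
F_\infty\le I\big(\phi_\infty+s(\nu'-\nu)\big)=F_\infty+s\int G\,(\nu'-\nu)+O(s^2).
\]
Thus $\int G\nu'\ge\int G\nu$. Now let $\delta\downarrow0$ and use the continuity of $G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
For a.e.\ $s\in(0,1)$ we have $X_\ell(s)\to X_\infty(s)\le b-\theta s<b$. So for large $N$ we have $K<\lceil sN\rceil$ and $X_\ell(s)\le x_{K+1}\le b$. Letting $s\downarrow0$ gives $K/N\to0$ and $x_{K+1}\to b$. Since $x_1\ge x_{K+1}$, any limit of $x_1$ is at least $b$. The limits of $g_{K+1}$ and $g_1$ follow from Lemma \ref{limit}(ii) with $s=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pack}]
Let $\alpha\in(0,1)$ be a H\"older exponent of $V$ on $[0,R+\theta]$, and let $r_N=\sup_{[0,R+\theta]}|U_N-V|$. By (A2), $r_N\log N\to0$.

Condition on $\ell_{k+1},\dots,\ell_N$ with $x_{k+1}\le R$; this fixes $g_{k+1}$. Let $\ell'$ be the completion with $\lambda_1=\dots=\lambda_{k+1}$. Thus $x_i'=x_{k+1}+\theta(k+1-i)/N\le R+\theta$ for $i\le k$, and
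\[
g_i(\ell')-g_{k+1}=\big[U_N(x_i')-U_N(x_{k+1})\big]-\frac{2\theta}N\sum_{p=1}^{k+1-i}\log\frac{\theta p}N-\frac{2\theta}N\sum_{j>k+1}\log\frac{x_i'-x_j}{x_{k+1}-x_j}.
\]
The first term on the right is at most $2r_N+C(k/N)^\alpha$. The second, including its sign, is at most $2\theta\int_0^{k/N}|\log(\theta u)|\,du\le C(k/N)^\alpha$. The third is nonpositive, since $x_i'>x_{k+1}$. So $g_i(\ell')\le g_{k+1}+2r_N+A(k/N)^\alpha$ for a constant $A$, and \eqref{sandwich} gives
\begin{equation}\label{packed}
w_1(\ell')\cdots w_k(\ell')\ge N^{-Ck}\exp\Big(-Nk\big[g_{k+1}+2r_N+A(k/N)^\alpha\big]\Big).
\end{equation}
On the other hand, by \eqref{sum}, the sum of $w_1\cdots w_k$ over the completions that lie in $E_k$ is at most
\begin{equation}\label{bad}
N^{Ck}\exp\big(-N[kg_{k+1}+L+k\e_k]\big).
\end{equation}
The conditional law of $(\ell_1,\dots,\ell_k)$ is proportional to $w_1\cdots w_k$. Hence the conditional probability of $E_k$ is at most \eqref{bad} divided by the right side of \eqref{packed}. This ratio equals $e^{-NL}$ if we use the same $C$ in both displays and choose $\rho_N=2r_N+2CN^{-1}\log N$.
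\end{proof}

\begin{proof}[Proof of Lemma \ref{avg}]
Let $a_k=(g_1+\dots+g_k)/k$. The hypothesis says that $a_k-g_{k+1}\le L/k+\e_k$. Since $a_k-a_{k+1}=(a_k-g_{k+1})/(k+1)$, we obtain
\[
a_m-g_{K+1}=\sum_{k=m}^{K-1}\frac{a_k-g_{k+1}}{k+1}+(a_K-g_{K+1})
\le L\Big(\sum_{k=m}^{K-1}\frac1{k(k+1)}+\frac1K\Big)+\sum_{k=m}^{K-1}\frac{\e_k}{k+1}+\e_K .
\]
The coefficient of $L$ equals $1/m\le1$.
\end{proof}

\section{Optimality of the convergence rate}\label{S5}
The factor $\log N$ in (A2) came from the harmonic sum in Lemma \ref{avg}. The next example shows that it is not an artifact of the proof.

\begin{proposition}\label{sharp}
Let $\theta$ be irrational, $V(x)=4\theta(1+x)$ and $t>0$. There are continuous $V_N$ satisfying \emph{(A1)} and $\sup_{[0,\infty)}|V_N-V|=O(1/\log N)$ such that $\P_N(\ell_1\ge tN)\to1$.
\end{proposition}

Here $G(y)\to\infty$ as $y\to\infty$, so $J(t)>0$ for large $t$, and the conclusion of Theorem \ref{main}(b) fails.

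\begin{proof}
Put $n=\lfloor\sqrt N\rfloor$, $\delta=t/\log n$ and $z_i=t-\delta\log i$ for $1\le i\le n$. Let $y_i$ be the smallest point of $N^{-1}(\Z+(N-i)\theta)$ that is at least $z_i$. As $z_i-z_{i+1}\ge\delta/n$, we have $y_i-y_{i+1}\ge\theta/N$ for large $N$. Choose a continuous $V_N$ with $V-8\theta\delta\le V_N\le V$ that equals $V-8\theta\delta$ at $y_1,\dots,y_n$ and equals $V$ at all other possible particle positions. For large $N$ we have $V_N(x)\ge4\theta x\ge2\theta\log(1+x^2)$. Taking $V_N=V$ for the remaining $N$, we obtain (A1) with $\xi=1$.

Suppose that $x_1<t$. Then $x_1<y_1$, while $x_n\ge\theta(N-n)/N>y_n$. So there is a unique $k\in\{1,\dots,n-1\}$ with $x_i<y_i$ for all $i\le k$ and $x_{k+1}\ge y_{k+1}$. Form $\ell'\in\W_N$ by raising $x_i$ to $y_i$ for $i\le k$.

The lattices are disjoint because $\theta$ is irrational. Hence $V_N(x_i)=V(x_i)\ge V(z_{k+1})$ for $i\le k$. The distances from a raised particle to the unmoved ones increase, and the distances among the top $k$ particles stay in $[\theta/N,t+1]$. Therefore
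\[
g_i(\ell')-g_i(\ell)\le4\theta(z_i-z_{k+1})-8\theta\delta+CN^{-1/2}\log N\qquad\text{for }i\le k.
\]
Moreover, $\sum_{i\le k}(z_i-z_{k+1})=\delta\log\big((k+1)^k/k!\big)\le\delta k$. With \eqref{sandwich}, this gives $\P_N(\ell)\le e^{-2\theta\delta Nk}\,\P_N(\ell')$ for large $N$. For a given $k$, each $\ell'$ has at most $(tN+1)^k$ preimages. We conclude that
\[
\P_N(x_1<t)\le\sum_{k\ge1}\big((tN+1)e^{-2\theta\delta N}\big)^k\to0.\qedhere
\]
\end{proof}

\end{document}
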